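# Nineteen colours suffice: the Egrot–Hirsch conjecture and finite-variable axioms for atomic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot and Hirsch conjectured that a fixed number of colours in their Seurat game distinguishes all non-isomorphic finite digraphs. We prove this with 19 colours. For structures of arity $r$ the number needed is $\Theta(\log r)$, and this remains true for countable structures. It follows that every first-order property of atom structures can be expressed in atomic relation algebras with 31 variables. In particular, the elementary closure of the class of completely representable relation algebras has a finite-variable axiomatisation.

## 1. Introduction

Fix $r\ge2$. A *structure* is a nonempty set with finitely many relations, each of arity at most $r$. We write $M[X]$ for the substructure induced on $X$, and $[n]=\{1,\dots,n\}$.

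The *Seurat game* $\mathbf G^k(M,M')$ is played on two structures of the same signature. A position consists of $k$ pairs of sets $S_i\subseteq M$, $S_i'\subseteq M'$, initially empty. (These pairs are the "colours" of [3].) In each round Spoiler picks $i$ and gives a new value to one of $S_i,S'_i$. Duplicator then gives a new value to the other. The *palette* of a point is the set of indices of the sets containing it. Spoiler wins if at some stage one of the following holds.

- **(C1)** Some palette occurs in one structure but not in the other.
- **(C2)** For some relation symbol $R$, some sequence of palettes is realised by a tuple of $R$ in one structure but not in the other.

Duplicator wins if this never happens. The game is open, hence determined.

**Conjecture** (Egrot and Hirsch [3, Conjecture 1.1]). There is $k$ such that Spoiler wins $\mathbf G^k(G,H)$ for all non-isomorphic finite digraphs $G,H$.

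### Previous results

Egrot and Hirsch [3] showed that $k=2$ suffices for Stockmeyer's non-reconstructible digraphs and for certain Cai–Fürer–Immerman pairs. Their general results were conditional. The reconstruction conjecture implies that $k=3$ suffices for graphs, and Ramachandran's degree-associated reconstruction conjecture implies the same for digraphs. I know of no earlier unconditional constant bound, even for undirected graphs.

The game comes from the question whether the class RRA of representable relation algebras has a first-order axiomatisation with finitely many variables [7, Problem 17.4]. Hirsch and Hodkinson proposed a strategy for a negative answer, later corrected in [5], which requires the conjecture to fail.

It is known that RRA has no finite axiomatisation (Monk) and no finite-variable equational axiomatisation (Jónsson); see [7]. It also has no axiomatisation of bounded quantifier depth [4]. In the language of atom structures, no class lying between the atom structures of completely representable algebras and those of representable atomic algebras has a finite-variable axiomatisation [4]. The same paper raises the possibility that a bounded number of variables, ranging over all elements, distinguishes all finite relation algebras.

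### New results

Put
$$L=\max(12,r+1),\qquad K=L^2,\qquad Q(b)=2(2r+1)Kb+3,$$
$$b_1=K+r+2,\qquad b_2=4K(4K+2),\qquad k_i(r)=1+\lceil\log_2 Q(b_i)\rceil\quad(i=1,2).$$
Both $k_i(r)$ are $O(\log r)$. We have $k_1(2)=19$, $k_1(3)=20$, $k_2(2)=30$ and $k_2(3)=31$.

**Theorem A.** If $M$ is finite and Duplicator wins $\mathbf G^{k_1(r)}(M,M')$, then $M\cong M'$. In particular, the Egrot–Hirsch conjecture holds with $k=19$.

**Theorem B.** Let $M,M'$ have any cardinality. If Duplicator wins $\mathbf G^{k_2(r)}(M,M')$, then there is a back-and-forth system between $M$ and $M'$. So they are elementarily equivalent, and isomorphic if both are countable.

**Theorem C.** Every first-order sentence in a relational signature of arity at most $r$ is equivalent, on all structures, to a monadic second-order sentence with $k_2(r)$ set variables and $r$ individual variables.

**Theorem D.**

1. Every finite relation algebra is characterised up to isomorphism by one 20-variable sentence.
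2. Every first-order property of atom structures is expressed, on atomic relation algebras, by a 31-variable sentence.
3. The elementary closure of the class of completely representable relation algebras has a 31-variable axiomatisation.
4. An atomic relation algebra generated by its atoms is representable if and only if it satisfies all 31-variable sentences true in RRA.

The order $\log r$ in Theorems A and B is optimal. Let $P$ and $P'$ be the sets of even and odd orderings of $[r]$, viewed as $r$-ary relations. Then $([r];P,P)\not\cong([r];P,P')$. If $2^k<r$, Duplicator wins by copying Spoiler's sets. Indeed, two points always share a palette, and exchanging them changes the parity of an ordering without changing its sequence of palettes.

Theorem A shows that the finite graphs sought in the Hirsch–Hodkinson strategy do not exist. We do not settle whether RRA itself has a finite-variable axiomatisation, nor whether 19 can be lowered to 2 or 3.

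### Method

Our setup shares two features with McLean's study of complete representations by partial functions [8]. First, as there, we phrase a game on a Boolean algebra as a game of maintaining matched finite partitions, whose parts are measured by counting atoms [8, proof of Proposition 3.7]. Second, complete distributivity lets one replace an element by the atoms below it in first-order conditions [8, Section 6].

McLean uses partitions to build a strategy for Duplicator when quantifier alternation is bounded. We bound the number of parts instead, allow parts to be merged, and argue for Spoiler. The difficulty is that an induction on the structure keeps adding parts. We overcome it with a theorem on permutation groups (Section 2), which lets the induction return to a fixed number of parts after every step.

The only non-elementary input to Theorems A–C is the following result, which depends on the classification of finite simple groups.

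**Fact** (Duyan, Halasi and Maróti [2, Theorem 2.8]). Let $N\trianglelefteq G\le\operatorname{Sym}(\Omega)$ be transitive groups on a finite set, with $N$ a direct product of isomorphic simple groups. Then either $\operatorname{Alt}(\Omega)\le G$, or some colouring of $\Omega$ with at most 12 colours has trivial stabiliser in $G$.

## 2. Colourings whose stabilisers are tree groups

All sets in this section are finite. We write $G_\chi$ for the subgroup of $G$ preserving every class of a colouring $\chi$.

A group $G\le\operatorname{Sym}(\Omega)$ is *$r$-closed* if it contains every permutation that agrees, on each set of at most $r$ points, with some element of $G$. The automorphism group of a structure is $r$-closed. If $G$ is $r$-closed, so is $G_\chi$.

A *tree group* is a group of the form $\operatorname{Aut}(\Omega;\tau,E_0,\dots,E_d)$, where $\tau$ is a colouring with any number of colours and
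$$\Omega^2=E_0\supseteq E_1\supseteq\dots\supseteq E_d$$
are equivalence relations, $E_d$ being equality. The trivial group is a tree group.

**Theorem 2.1.** Every $r$-closed group $G\le\operatorname{Sym}(\Omega)$ has a colouring $\chi:\Omega\to[L]^2$ such that $G_\chi$ is a tree group.

Colourings with other kinds of restricted stabiliser are studied in [1, 9]. The block and staircase colourings below are adapted from [2, Lemmas 2.3–2.6].

Suppose $\Omega=\Gamma\sqcup(\Lambda\times B)$ with $B\neq\emptyset$. Let $H\le\operatorname{Sym}(\Gamma\sqcup\Lambda)$ preserve $\Lambda$, and let $T\le\operatorname{Sym}(B)$. Write $H[T]$ for the group of all permutations
$$x\mapsto hx\quad(x\in\Gamma),\qquad(\lambda,z)\mapsto(h\lambda,t_\lambda z),$$
where $h\in H$ and each $t_\lambda\in T$.

**Lemma 2.2.** (a) If $H$ and $T$ are tree groups, so is $H[T]$. (b) If $H[T]$ is $r$-closed, so is $H$.

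*Proof.* (a) Pull back the chain for $H$ along the projection $\Omega\to\Gamma\sqcup\Lambda$. Continue it with the chain for $T$ inside each $\{\lambda\}\times B$, keeping the points of $\Gamma$ as singleton classes. Colour $x\in\Gamma$ by $\tau_H(x)$ and $(\lambda,z)$ by $(\tau_H(\lambda),\tau_T(z))$, keeping these two kinds of colour distinct. The automorphism group is $H[T]$.

(b) Suppose $h$ agrees with an element of $H$ on each set of at most $r$ points. Then $h$ preserves $\Lambda$. Its lift to $\Omega$, with all $t_\lambda=1$, agrees with an element of $H[T]$ on each set of at most $r$ points. So the lift lies in $H[T]$, and $h\in H$. ∎

**Lemma 2.3.** Let $G\ne1$ be $r$-closed. We can write $\Omega=\Gamma\sqcup(\Lambda\times B)$, with $\Gamma$ invariant under $G$ and $\Lambda\ne\emptyset$, and find $\gamma:\Lambda\times B\to[L]$, so that $G_\gamma=H[T]$ for some $H$ and some tree group $T$ with at least two orbits on $B$.

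*Proof.* We first describe a construction. Let $D$ be a *block*, that is, a nonempty set whose $G$-translates are pairwise equal or disjoint. Let $G^D$ be the group induced on $D$ by its setwise stabiliser. Let $c:D\to[L]$, and put $T=(G^D)_c$.

Let $\Lambda$ be the set of translates of $D$, and $\Gamma$ the complement of their union. Choose $g_\lambda\in G$ with $g_\lambda D=\lambda$, identify $(\lambda,z)$ with $g_\lambda z$, and put $\gamma(\lambda,z)=c(z)$. Every $g\in G_\gamma$ acts by
$$(\lambda,z)\mapsto(g\lambda,t_\lambda z),\qquad t_\lambda=(g_{g\lambda}^{-1}\,g\,g_\lambda)|_D\in T.\tag{1}$$
Suppose in addition that
$$\text{every element of $T$, extended by the identity outside $D$, lies in $G$.}\tag{2}$$
Conjugating by the $g_\lambda$ shows that $G_\gamma$ contains $T^\Lambda$. Hence $G_\gamma=H[T]$, where $H$ is the group it induces on $\Gamma\sqcup\Lambda$.

Now let $N$ be a minimal normal subgroup of $G$. It is a direct product of isomorphic simple groups, and its orbits are blocks. If some orbit $O$ with $|O|\ge2$ has an $L$-colouring with trivial stabiliser in $G^O$, apply the construction with $D=B=O$ and $T=1$.

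Otherwise, every nontrivial $N$-orbit $O$ has $|O|>L$, and $\operatorname{Alt}(O)\le G^O$ by the Fact. The group induced by $N$ on $O$ is a nontrivial normal subgroup of $G^O$ and a product of isomorphic simple groups. So it is $\operatorname{Alt}(O)$. Thus $N=N_1\times\dots\times N_p$ with each $N_i\cong\operatorname{Alt}(m)$, where $m>L$ is the common size of the nontrivial orbits.

On each nontrivial orbit exactly one $N_i$ acts nontrivially, since the images of the factors are commuting normal subgroups of $\operatorname{Alt}(m)$. The supports of the factors are therefore disjoint. As $G$ permutes the factors by conjugation, the support $D$ of $N_1$ is a block, and its stabiliser normalises $N_1$.

Since $m>6$, all transitive actions of $\operatorname{Alt}(m)$ on $m$ points are equivalent. So we may write $D=[m]\times[\ell]$, with $N_1$ acting naturally on the first coordinate. The *columns* $[m]\times\{j\}$ are the $N_1$-orbits in $D$. Two points lie in the same *row* $\{i\}\times[\ell]$ exactly when they have the same stabiliser in $N_1$. Hence $G^D\le\operatorname{Sym}(m)\times\operatorname{Sym}(\ell)$.

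Every element of $\operatorname{Sym}(m)\times1$, extended by the identity outside $D$, lies in $G$. The even ones form $N_1$. Since $m\ge r+2$, any $r$ points miss two rows, so on those points an odd one agrees with an even one. Now use $r$-closedness.

Apply the construction with $c(i,j)=1$ for $i\le j$ and $c(i,j)=2$ otherwise.

*Case $\ell<m$.* The columns contain different numbers of 1s, so $T$ fixes each column. Hence $T$ consists exactly of the permutations of the rows $\ell+1,\dots,m$, and (2) holds. This is a tree group: use the relation "same row" and the colouring $(i,j)\mapsto(\min(i,\ell+1),j)$. It fixes $(1,1)$, so it has at least two orbits. Take $B=D$.

*Case $\ell\ge m$.* The rows contain different numbers of 1s, so $T\le1\times\operatorname{Sym}(\ell)$. By (1), each element of $G_\gamma$ acts as $(\lambda,i,j)\mapsto(\lambda',i,j')$, where $(\lambda',j')$ depends only on $(\lambda,j)$. Replace $\Lambda$ by $\Lambda\times[\ell]$ and take $B=[m]$. Then $G_\gamma$ has the form $H[1]$. ∎

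*Proof of Theorem 2.1.* Induct on $|\Omega|$. If $G=1$, any colouring works. Otherwise apply Lemma 2.3. The group $H$ is $r$-closed by Lemma 2.2(b), and it acts on a smaller set because $|B|\ge2$. So there is $(\chi_1,\chi_2):\Gamma\sqcup\Lambda\to[L]^2$ whose stabiliser $H_0$ in $H$ is a tree group.

Choose a surjection $\varepsilon:B\to\{1,2\}$ that is constant on $T$-orbits. Define
$$\chi(x)=(\chi_1(x),\chi_2(x))\quad(x\in\Gamma),\qquad
\chi(\lambda,z)=\bigl(\gamma(\lambda,z),\chi_{\varepsilon(z)}(\lambda)\bigr).$$
As $\Gamma$ is $G$-invariant, $G_\chi\le G_\gamma=H[T]$. An element of $H[T]$ preserves $\chi$ exactly when its image in $H$ preserves $\chi_1$ and $\chi_2$. So $G_\chi=H_0[T]$, which is a tree group by Lemma 2.2(a). ∎

## 3. Matched partitions

Call a Boolean algebra of subsets of $M$ *admissible* if it contains all singletons. We prove Theorems A and B more generally for the game in which both players must choose their sets from given admissible algebras $\mathcal B$ on $M$ and $\mathcal B'$ on $M'$.

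In Sections 3–5, assume that Duplicator wins this game with $k\ge3$ pairs of sets, and put $q=2^{k-1}$. A *colouring* of $M$ is now a map with finite image whose classes lie in $\mathcal B$, and similarly for $M'$. Its *width* is the size of its image.

Write $\alpha\sim\alpha'$ if the following hold.

- The colourings $\alpha$ of $M$ and $\alpha'$ of $M'$ have the same image $C$.
- For some injection $e:C\to\{0,1\}^{k-1}$, Duplicator has a winning position in which $k-1$ of the pairs, in some order, are the coordinates of $e\alpha$ and $e\alpha'$.

We call the remaining pair the *spare*.

**Lemma 3.1.** Constant colourings with the same value are related. If $\alpha\sim\alpha'$, then:

(a) the tuples of each relation realise the same sequences of colours in $M$ and in $M'$;

(b) $p\alpha\sim p\alpha'$ for every map $p$ defined on the colours;

(c) if $\beta$ is a colouring of $M$ and $(\alpha,\beta)$ has width at most $q$, there is $\beta'$ with $(\alpha,\beta)\sim(\alpha',\beta')$. The same holds with the structures exchanged.

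*Proof.* The first assertion follows from the initial position, and (a) follows from (C2).

If Spoiler puts a union of $\alpha$-classes on the spare, (C1) forces Duplicator to answer with the corresponding union of $\alpha'$-classes. Let $s$ transpose two words of $\{0,1\}^{k-1}$ that differ only in coordinate $i$. Spoiler can put the $i$th coordinate of $se\alpha$ on the spare, and then treat the old $i$th pair as the spare. So $se$ also witnesses $\alpha\sim\alpha'$. These transpositions generate all permutations of the words, so every injection $e$ is a witness.

For (b), it suffices to merge two colours. Give them codes $(0,w)$ and $(1,w)$. Spoiler puts on the spare the first coordinate set with the second of the two classes removed. Together with the other $k-2$ coordinates, this encodes the merged colourings.

For (c), it suffices to split one class into two nonempty parts when the width is less than $q$. Give that class a code $(0,w)$ with $(1,w)$ unused. Spoiler puts on the spare the union of the first coordinate set and one of the two parts. By (C1), a winning answer is the union of the first coordinate set in $M'$ and a nonempty proper subset of the corresponding class. This encodes the refined colourings. ∎

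We identify a set with its characteristic function and a point with its singleton. A colouring of a finite set $X\subseteq M$ is regarded as a colouring of $M$ that is blank outside $X$. Blank counts towards the width but not towards the number of colours on $X$. A list of colourings denotes their product.

To *play* $\beta$ is to apply (c), and $\beta'$ is the *answer*. By (b), we may *forget* entries of a list. Related colourings have the same image, so answers respect all Boolean relations among the sets in play.

The next observation is due to Egrot and Hirsch [3].

**Lemma 3.2.** If $\alpha\sim\alpha'$, then corresponding classes have the same size whenever either is finite.

*Proof.* Corresponding classes satisfy $Z\sim Z'$. We show by induction on $n$ that $Z\sim Z'$ and $|Z|\ge n$ imply $|Z'|\ge n$. For $n\ge1$, play $Z$ with one point removed. The answer is a proper subset of $Z'$. Forget $Z$ and apply the induction hypothesis. The converse is symmetric. ∎

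In particular, the answer to a point is a point. Also, related colourings of finite sets are always matched by some colour-preserving bijection.

## 4. Finite structures

**Proposition 4.1.** Let $b\ge K+r+2$ and $q\ge Q(b)$. Let $\alpha$ colour a finite set $X\subseteq M$ with at most $b$ colours, and let $\alpha\sim\alpha'$, where $\alpha'$ has domain $X'$. Then $(M[X],\alpha)\cong(M'[X'],\alpha')$.

*Proof.* We may assume $X=[n]$ with $n\ge1$. We reveal the relations of $M[X]$ in an order whose initial segments can be described with few colours.

List the nonempty subsets of $X$ of size at most $r$ as $e_1,\dots,e_t$, in increasing order of $\sum_{x\in e}2^x$. Put $I_j=\{e_1,\dots,e_j\}$. Let $M_j$ be the structure on $X$ that retains just those tuples of the relations of $M[X]$ whose set of entries lies in $I_j$. Thus $M_0$ has empty relations and $M_t=M[X]$.

Let $\delta_0$ be constant on $X$. For $j\ge1$, let $\delta_j$ give a separate colour to each point of $e_j$ and to each of the intervals into which $e_j$ cuts $X\setminus e_j$. It has at most $2r+1$ colours.

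A set $A$ with $1\le|A|\le r$ lies in $I_j$, for $j\geq1$, exactly when $A=e_j$ or $\max(A\mathbin\triangle e_j)\in e_j$. This depends only on the set of colours $\delta_j(A)$.

Given $\delta_j\sim\delta'$, let $I_j(\delta')$ consist of the subsets $A'$ of the domain of $\delta'$ with $|A'|\le r$ and $\delta'(A')=\delta_j(A)$ for some $A\in I_j$. Every bijection carrying $\delta_j$ to $\delta'$ carries $I_j$ to $I_j(\delta')$. Define $M'_j(\delta')$ on the domain of $\delta'$ by retaining the tuples whose set of entries lies in $I_j(\delta')$.

Consider the following statement.

> $P(j,c)$: whenever $\beta$ colours $X$ with at most $c$ colours and $(\delta_j,\beta)\sim(\delta',\beta')$, we have $(M_j,\beta)\cong(M'_j(\delta'),\beta')$.

Lemma 3.2 gives $P(0,K+2)$. We prove that $P(j,K+2)$ implies $P(j,b)$, and that $P(j,b)$ implies $P(j+1,K+2)$ for $j<t$. Then $P(t,b)$ holds, and the proposition follows by playing $\delta_t$ alongside $\alpha$.

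**Step 1: $P(j,K+2)$ implies $P(j,b)$.**

Let $(\delta_j,\beta)\sim(\delta',\beta')$, where $\beta$ has at most $b$ colours. In this step $X'$ denotes the domain of $\delta'$. By Theorem 2.1, there is a colouring $\chi$ of $X$ with at most $K$ colours such that
$$H:=\operatorname{Aut}(M_j,\chi)=\operatorname{Aut}(X;\tau,E_0,\dots,E_d)$$
is a tree group. Play $\chi$, and put $\pi=(\delta_j,\beta,\chi)$ and $\pi'=(\delta',\beta',\chi')$.

The colouring $\pi$ has at most $(2r+1)Kb$ classes in $X$. So we can play one subset of $X$ and two points of $X$ in addition, without exceeding width $Q(b)$. The same holds in $X'$.

By $P(j,K+2)$ there is an isomorphism $f:(M_j,\chi)\to(M'_j(\delta'),\chi')$. Let $\tau',E'_i$ be the images of $\tau,E_i$ under $f$. Any other such isomorphism differs from $f$ by an element of $H$, so it gives the same images.

Suppose $x,y\in X$ and $(\pi,x,y)\sim(\pi',x',y')$. Applying $P(j,K+2)$ to $(\chi,x,y)$ gives such an isomorphism with $x\mapsto x'$ and $y\mapsto y'$. Therefore
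$$\tau(x)=\tau'(x'),\qquad xE_iy\iff x'E'_iy'\quad(0\le i\le d).\tag{3}$$

Let $\theta_i(x)$ be the isomorphism type of the $E_i$-class of $x$, equipped with $\tau,\beta,E_i,\dots,E_d$ and with no distinguished point. Define $\theta'_i(x')$ likewise in $X'$. We claim that
$$(\pi,x)\sim(\pi',x')\quad\Longrightarrow\quad\theta_i(x)=\theta'_i(x').\tag{4}$$

Use downward induction on $i$. For $i=d$ the classes are singletons. Then (4) follows from (3) with $y=x$, together with $\beta(x)=\beta'(x')$.

Let $i<d$, fix an isomorphism type $\theta$, and put
$$Z=\{y:xE_iy,\ \theta_{i+1}(y)=\theta\},\qquad
Z^*=\{y':x'E'_iy',\ \theta'_{i+1}(y')=\theta\}.$$
Play $Z$, with answer $Z'$. Given any $y'\in Z'$, play $y'$. Its answer $y$ lies in $Z$. Forgetting $Z$ and using (3) gives $x'E'_iy'$. Forgetting $x$ as well and using the induction hypothesis gives $\theta'_{i+1}(y')=\theta$. Thus $Z'\subseteq Z^*$, and $|Z|\le|Z^*|$ by Lemma 3.2. The symmetric argument gives equality.

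So the $E_i$-class of $x$ and the $E'_i$-class of $x'$ contain equally many next-level classes of each type. Match these classes by type and take the union of isomorphisms between them. This proves (4).

Play any point of $X$ and apply (4) with $i=0$. We obtain a bijection $g:X\to X'$ carrying $\tau,E_0,\dots,E_d,\beta$ to their primed counterparts. Then $f^{-1}g\in H\le\operatorname{Aut}(M_j)$. Hence $g$ is an isomorphism $(M_j,\beta)\to(M'_j(\delta'),\beta')$.

**Step 2: $P(j,b)$ implies $P(j+1,K+2)$.**

Let $(\delta_{j+1},\beta)\sim(\delta',\beta')$, where $\beta$ has at most $K+2$ colours. Play $\delta_j$, with answer $\delta''$. This is allowed because $(2r+1)^2(K+2)+1\le Q(b)$.

By Lemma 3.2, some bijection $u$ carries $(\delta_j,\delta_{j+1})$ to $(\delta'',\delta')$. Writing $e=e_{j+1}$, we get
$$I_{j+1}(\delta')=I_j(\delta'')\cup\{u(e)\}.$$
The points of $e$ are singleton classes of $\delta_{j+1}$. So by Lemma 3.1(a), $u$ restricts to an isomorphism $M[e]\to M'[u(e)]$.

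Refine $\beta$ by distinguishing each point of $e$, and refine $\beta'$ correspondingly. The resulting colourings $\gamma,\gamma'$ have at most $K+2+r\le b$ colours. By Lemma 3.1(b), $(\delta_j,\gamma)\sim(\delta'',\gamma')$.

Now $P(j,b)$ gives an isomorphism $(M_j,\beta)\to(M'_j(\delta''),\beta')$ agreeing with $u$ on $e$. The only tuples added in passing from $j$ to $j+1$ have set of entries $e$ or $u(e)$. So this map is also an isomorphism $(M_{j+1},\beta)\to(M'_{j+1}(\delta'),\beta')$. ∎

*Proof of Theorem A.* Apply Proposition 4.1 with $b=b_1$ to the constant colourings of $M$ and $M'$. ∎

## 5. Infinite structures

Proposition 4.1 matches finite substructures, but the resulting isomorphisms need not extend one another. The next lemma lets us correct them by automorphisms of $M$. It does not involve the game.

A *frame* for a finite nonempty $X\subseteq M$ is a finite set $Y\supseteq X$ with a colouring $\psi$ in at most $4K$ colours, such that $h|_X$ extends to an automorphism of $M$ for every $h\in\operatorname{Aut}(M[Y],\psi)$.

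**Lemma 5.1.** Every finite nonempty $X\subseteq M$ has a frame.

*Proof.* In this proof "type" means quantifier-free type, including equality. Let $n=|X|$. Since the signature is finite, there are finite sets
$$X=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_{n^2+1}=Y$$
such that every tuple in $M$ of length at most $r$ has the same type over $Y_i$ as some tuple in $Y_{i+1}$.

By Theorem 2.1, choose a colouring $\chi$ of $Y$ with at most $K$ colours such that
$$H:=\operatorname{Aut}(M[Y],X,\chi)=\operatorname{Aut}(Y;\tau,E_0,\dots,E_d)$$
is a tree group. Here $X$ is preserved as a set. A *class* will mean a class of any $E_i$. Any two classes are nested or disjoint. Call a class *large* if it has more than $n$ points, and *small* otherwise.

Among the large classes meeting $X$, consider the minimal ones. They are disjoint, there are at most $n$ of them, and $H$ permutes them. Choose $W\subseteq Y$ meeting them in sets of pairwise different sizes. Put $\psi=(\chi,X,W)$, which has at most $4K$ colours.

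Let $h\in\operatorname{Aut}(M[Y],\psi)$. It fixes each of these minimal classes setwise. Hence it fixes setwise every large class meeting $X$.

*Reducing the support.* Let $U$ be the union of the small classes meeting $X$. Then $X\subseteq U$, $|U|\le n^2$ and $hU=U$. Let $g$ agree with $h$ on $U$ and be the identity on $Y\setminus U$.

A class contained in $U$ has the same image under $g$ as under $h$. A class disjoint from $U$ is fixed by $g$. Any other class is large and meets $X$, so it is fixed setwise by $h$, and hence by $g$. Also $g$ preserves $\tau$. Thus $g\in H$.

*Extending to $M$.* Since $g$ moves at most $n^2$ points, it fixes some layer $Y_{i+1}\setminus Y_i$ pointwise. Let $A$ be the union of the cycles of $g$ that lie inside $Y_i$. Then $gA=A$, and $X\subseteq A$ because $gX=X$.

We claim that every tuple $\bar v$ from $M\setminus A$ of length at most $r$ has the same type over $A$ as a tuple in $Y$ fixed pointwise by $g$. We may assume that $\bar v$ lies in $Y$. Induct on the number of its entries moved by $g$.

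Suppose an entry is moved. It is not in $A$, so some power $g^p$ takes it outside $Y_i$. Choose $\bar w$ in $Y_{i+1}$ with the same type over $Y_i$ as $g^p\bar v$. In passing from $g^p\bar v$ to $\bar w$, entries in $Y_i$ are unchanged and all other entries are replaced by points of the fixed layer. So $\bar w$ lies outside $A$ and has fewer moved entries than $\bar v$.

By induction, $\bar w$, and hence $g^p\bar v$, has the same type over $A$ as a fixed tuple $\bar z$. Applying $g^{-p}$, which preserves $A$ and fixes $\bar z$, proves the claim.

Let $\sigma$ agree with $g$ on $A$ and be the identity on $M\setminus A$. Consider an atomic formula $\varphi(\bar a,\bar v)$ with $\bar a$ in $A$ and $\bar v$ outside $A$, and take $\bar z$ as in the claim. Then
$$\varphi(\bar a,\bar v)\iff\varphi(\bar a,\bar z)\iff\varphi(g\bar a,\bar z)\iff\varphi(g\bar a,\bar v).$$
So $\sigma$ is an automorphism of $M$ extending $h|_X$. ∎

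*Proof of Theorem B.* We have $q\ge Q(b_2)$. Let $\mathcal F$ consist of all maps $(f\sigma)|_{\sigma^{-1}X}$, where

- $(Y,\psi)$ is a frame for $X$;
- $\psi\sim\psi'$, and $\psi'$ has domain $Y'$;
- $f:(M[Y],\psi)\to(M'[Y'],\psi')$ is an isomorphism;
- $\sigma\in\operatorname{Aut}(M)$.

These maps are partial isomorphisms. By Lemma 5.1 and Proposition 4.1, $\mathcal F$ is nonempty. It is closed under precomposition with automorphisms of $M$, so it suffices to check the extension properties for maps $f|_X$.

Given $v\in M$ or $v'\in M'$, play that point to obtain $(\psi,v)\sim(\psi',v')$. For each $h\in\operatorname{Aut}(M[Y],\psi)$, choose $\sigma_h\in\operatorname{Aut}(M)$ extending $h|_X$. Let $X_1$ be the finite set consisting of $Y$, $v$ and all the points $\sigma_hv$. Choose a frame $(Y_1,\psi_1)$ for $X_1$, and play $\psi_1$.

The colouring $(\psi,v,\psi_1)$ has at most $(4K+2)4K=b_2$ colours on $Y_1$, and takes a single further value outside $Y_1$. Proposition 4.1 gives an isomorphism
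$$g:(M[Y_1],\psi,v,\psi_1)\to(M'[Y_1'],\psi',v',\psi_1').$$
Then $h=g^{-1}f$ lies in $\operatorname{Aut}(M[Y],\psi)$. Since $\psi_1\sim\psi'_1$, the map $(g\sigma_h)|_{\sigma_h^{-1}X_1}$ lies in $\mathcal F$.

Its domain contains $X$, where it equals $gh=f$. Its domain contains $v$, because $\sigma_hv\in X_1$. Its range $g(X_1)$ contains $g(v)=v'$. So $\mathcal F$ is a back-and-forth system. ∎

## 6. Finite-variable definitions

For an admissible algebra $\mathcal B$ on $M$, let $M^{\mathcal B}$ be the Boolean algebra $\mathcal B$ with the additional relations
$$R^+(S_1,\dots,S_m)\iff R\cap(S_1\times\dots\times S_m)\ne\emptyset.$$
Call this a *set structure*. Up to isomorphism, set structures form an elementary class. They are the nontrivial atomic Boolean algebras in which $R^+(\bar x)$ holds exactly when $R^+(\bar a)$ holds for some atoms $a_i\le x_i$. A first-order sentence $\varphi$ about $M$ becomes a sentence $\varphi^{\rm at}$ about $M^{\mathcal B}$ by relativising its quantifiers to atoms.

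**Lemma 6.1.** If two $\omega$-saturated set structures satisfy the same $k$-variable sentences, Duplicator wins the corresponding game with $k$ pairs of sets.

*Proof.* She keeps the two $k$-tuples satisfying the same formulas in the variables $x_1,\dots,x_k$. This holds initially, since $0$ is a constant.

Suppose Spoiler changes the $i$th set. For each finite set $\Phi$ of such formulas true of his new tuple, $\exists x_i\bigwedge\Phi$ holds of both old tuples. By saturation, she has an answer satisfying all these formulas at once. Conditions (C1) and (C2) are disagreements on quantifier-free formulas, so they never occur. ∎

**Proposition 6.2.** For every first-order sentence $\varphi$ there is a $k_2(r)$-variable sentence $\varphi^*$ such that, for every $M$ and every admissible $\mathcal B$,
$$M\models\varphi\iff M^{\mathcal B}\models\varphi^*.$$

*Proof.* Suppose two set structures agree on all $k_2(r)$-variable sentences. Pass to $\omega$-saturated elementary extensions. By Lemma 6.1 and Theorem B, these agree on $\varphi^{\rm at}$, and hence so do the original structures.

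By compactness, $\varphi^{\rm at}$ is therefore equivalent over set structures to a finite Boolean combination of $k_2(r)$-variable sentences. Such a combination is itself a $k_2(r)$-variable sentence. ∎

*Proof of Theorem C.* Take $\mathcal B$ to be the power set of $M$ and read the variables of $\varphi^*$ as set variables. Each atomic subformula can be written out using at most $r$ individual variables. ∎

Now let $\mathfrak A$ be a nontrivial atomic Boolean algebra with finitely many operators, each of arity at most $r-1$ and completely additive in each argument. Its *atom structure* $\operatorname{At}\mathfrak A$ is the set of atoms, with a relation
$$R_f(\bar a,c)\iff c\le f(\bar a)$$
for each operator $f$, including constants.

Identify each element with the set of atoms below it. This makes the Boolean part of $\mathfrak A$ an admissible algebra on $\operatorname{At}\mathfrak A$. Every element is the join of the atoms below it, and an atom below a join is below one of its terms. So complete additivity gives
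$$R_f^+(\bar x,y)\iff f(\bar x)\cdot y\ne0.\tag{5}$$

Substituting (5) into $\varphi^*$ introduces no variables. Thus every first-order property of $\operatorname{At}\mathfrak A$ is expressed, uniformly in $\mathfrak A$, by a $k_2(r)$-variable sentence of the algebraic language. For example, 30 variables suffice for atomic cylindric algebras of any finite dimension.

*Proof of Theorem D.* The operators of a relation algebra are completely additive, and we may take $r=3$. The relation algebra axioms and atomicity need only three variables. The one-element algebra can be treated separately using the sentence $0=1$.

(1) Finite structures are $\omega$-saturated. By (5), Lemma 6.1 and Theorem A, two finite relation algebras that agree on all 20-variable sentences have isomorphic atom structures. They are therefore isomorphic.

A Boolean algebra has $2^n$ elements exactly when its longest chain has $n+1$ elements, and this can be said with two reusable variables. Up to isomorphism there are finitely many relation algebras of that size. Conjoin the relation algebra axioms, the size condition, and a 20-variable sentence separating the given algebra from each of the others.

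(2) This is Proposition 6.2 together with (5).

(3) By Hirsch and Hodkinson ([6]; [7, Chapter 11]), the elementary closure consists of the atomic relation algebras whose atom structures satisfy the Lyndon conditions. These are first-order sentences about atom structures. Apply (2) to each of them.

(4) Only sufficiency needs proof. By Venema [10], the atom structures of atomic representable relation algebras form an elementary class. For each axiom $\varphi$ of this class, "if the algebra is atomic then $\varphi^*$" is a 31-variable sentence true in RRA.

Suppose $\mathfrak A$ is atomic, is generated by its atoms, and satisfies all these sentences. Then $\operatorname{At}\mathfrak A\cong\operatorname{At}\mathfrak C$ for some atomic representable $\mathfrak C$. Both algebras embed in the complex algebra of this atom structure. The image of $\mathfrak A$ is generated by the singletons, so it lies inside the image of $\mathfrak C$. Hence $\mathfrak A$ is representable. ∎
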